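# Resolvent estimates imply the $H^\infty$-calculus for elliptic boundary problems on singular spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for a realization of an elliptic system in $L^p$, the resolvent estimate in a sector implies a bounded $H^\infty$-calculus of the same angle, provided functions in the domain cannot concentrate in arbitrarily thin boundary layers. Nothing else is assumed about the boundary, the boundary condition or the adjoint. The proviso holds for every domain contained in $W^{m,p}$ on a Lipschitz domain, for Kondratiev domains on polyhedra, for domains with variable asymptotics along edges, and for all realizations on conic manifolds with boundary. The result is sharp: for $p\ne2$ we construct a realization of the Laplacian, with domain in $W^{s,p}$ for all $s<2$, that generates an analytic semigroup without maximal regularity.

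## 1. Introduction

Let $\Sigma_\theta=\{\lambda\neq0:|\arg\lambda|<\theta\}$ and $\Lambda_\theta=\mathbb C\setminus\Sigma_\theta$, where $0<\theta<\pi$. Consider two properties of a densely defined operator $A$ in $L^p$, $1<p<\infty$.

- **$(S_\theta)$** For all large $\lambda\in\Lambda_\theta$ the resolvent exists and $\|(\lambda-A)^{-1}\|\le C/|\lambda|$.
- **$(H_\theta)$** Property $(S_\theta)$ holds and, for some $c\geq0$, the spectrum of $A+c$ lies in $\Sigma_\theta$ and
$$\Big\|\int_{\partial\Sigma_\theta}F(\lambda)(\lambda-A-c)^{-1}d\lambda\Big\|\le C\sup_{\Sigma_\theta}|F|.$$
Here $F$ is any function holomorphic in $\Sigma_\theta$ and continuous on its closure, with power decay at $0$ and $\infty$.

Property $(H_\theta)$ is McIntosh's bounded $H^\infty$-calculus. It identifies the domains of fractional powers and, if $\theta<\pi/2$, gives maximal regularity for $u'+Au=f$ [DV]. Property $(S_\theta)$ is open in $\theta$, and $(S_{\pi/2})$ says only that $-A$ generates an analytic semigroup.

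Coriasco, Schrohe and Seiler [CSS] described the realizations of elliptic boundary problems on conic manifolds as a foundation for the study of maximal regularity. The underlying question is which realizations on a singular space have property $(H_\theta)$.

### 1.1. Previous results

For abstract operators, $(S_\theta)$ implies neither $(H_\theta)$ [MY] nor maximal regularity [KL, Fa]. For boundary problems, $(H_\theta)$ has been proved one class at a time.

- **Smooth domains.** Following Seeley [Se], Denk, Dore, Hieber, Prüss and Venni [DDHPV] proved $(H_\theta)$ for parameter-elliptic differential boundary conditions and *Hölder* leading coefficients. Maximal regularity is known for continuous and VMO coefficients [DHP, DG]. A degenerate boundary condition is treated in [KS].
- **Cones.** Gil, Krainer and Mendoza [GKM] and Krainer [Kr] gave symbol conditions for $(S_\theta)$ in $L^2$. Schrohe and Seiler [SS], and Roidos, Schrohe and Seiler [RSS] in the presence of a boundary, proved $(H_\theta)$ for parameter-elliptic realizations by determining the pseudodifferential structure of the resolvent. Condition (E2) of [SS] excludes the weights for which an indicial root lies on one of two critical lines.
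- **Edges.** Roidos [Ro] proved maximal regularity for the Laplacian on a class of edge manifolds. I know of no $H^\infty$-theorem for general elliptic problems on edges or polyhedra.
- **General principles.** The comparison theorems of [KKW] need a form of $R$-sectoriality and information on fractional domains. Extrapolation theorems such as [BK] need a calculus in $L^2$ and off-diagonal bounds.

### 1.2. The main theorem

Let $M$ be a $d$-dimensional manifold without boundary, to be thought of as the interior of a singular space. Let $E$ be a Hermitian bundle of finite rank, $\nu$ a measure, and $X=L^p(M,\nu;E)$ with $1<p<\infty$. Let $\rho:M\to(0,1]$ be measurable. In applications, $\rho$ is the distance to the union of the boundary and the singular set.

Let $\mathcal A$ be a differential operator of order $m\ge1$ on $E$. We assume that it is *uniformly elliptic at scale $\rho$*. This means that there are countably many charts $U_i\cong B_3\subset\mathbb R^d$ with unitary trivializations of $E$, numbers $\rho_i\in(0,1]$ and $w_i>0$, and a constant $K\ge2$ with the following properties.

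1. Each point lies in at most $K$ of the $U_i$. There is a smooth partition of unity $(\varphi_i)$ such that, in the $i$-th chart, $\varphi_i\in C_c^\infty(B_1)$, with uniformly bounded $C^m$-norm.
2. On $U_i$ we have $K^{-1}\le\rho/\rho_i\le K$ and $K^{-1}w_i\,dx\le d\nu\le Kw_i\,dx$.
3. The operators $\mathcal A_i=\rho_i^m\mathcal A$, written in the $i$-th chart, have uniformly bounded coefficients and uniformly equicontinuous leading coefficients. Their principal symbols satisfy $|a_i(x,\xi)^{-1}|\le K|\xi|^{-m}$.

These are interior conditions. For example, if $\mathcal A$ has constant coefficients and is elliptic, a Whitney covering of any open subset of $\mathbb R^d$ satisfies them.

A *realization* of $\mathcal A$ is a closed operator $A$ in $X$ that acts as $\mathcal A$ and satisfies $C_c^\infty(M;E)\subset D(A)\subset W^{m,p}_{\rm loc}$.

**Definition.** A realization is *tame* if for each $\eta>0$ there is $\delta>0$ such that
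$$\|u\|_{L^p(\{\rho<\delta h\})}\le\eta\big(\|u\|+h^m\|Au\|\big)\qquad(u\in D(A),\ 0<h\le\delta).$$

**Theorem 1.** *For every tame realization and every $\theta$, $(S_\theta)$ implies $(H_\theta)$. In particular, a tame realization $A$ has maximal regularity if and only if $-A$ generates an analytic semigroup.*

### 1.3. Applications and sharpness

**Theorem 2.** *In each of the following cases the realization $A$ is tame, so $(S_\theta)$ and $(H_\theta)$ are equivalent.*

**(a) Lipschitz domains, arbitrary boundary conditions.** *Let $\Omega\subset\mathbb R^d$ be a bounded Lipschitz domain and $X=L^p(\Omega;\mathbb C^N)$. The operator $\mathcal A=\sum a_\alpha D^\alpha$ is elliptic on $\overline\Omega$, with leading coefficients in $C(\overline\Omega)$ and the others in $L^\infty$. The domain satisfies $D(A)\subset W^{m,p}(\Omega)$.*

**(b) Polyhedra and rougher domains.** *Let $\Omega$ be bounded and open, $Z\subset\partial\Omega$ closed and nonempty, and $r=\operatorname{dist}(\cdot,Z)$. In each ball $B(y,c\,r(y))$ with $y\in\partial\Omega\setminus Z$, the set $\Omega$ is the region above a Lipschitz graph, with uniform constants. Let $X=L^p(\Omega,w\,dx;\mathbb C^N)$, where $w>0$ and $w(x)\approx w(y)$ for $|x-y|\le r(y)/2$. The operator is as in (a), except that the lower-order $a_\alpha$ may be $O(r^{|\alpha|-m})$. The domain satisfies*
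$$D(A)\subset\{u:\ r^{|\alpha|-m}\partial^\alpha u\in X\text{ for }|\alpha|\le m\}.$$

**(c) Edges with variable asymptotics.** *Let $\overline M$ be a compact manifold whose boundary is fibred, with base variables $y$ and fibre variables $x$. On a collar use coordinates $(t,z)$, where $0\le t<1$ and $z=(y,x)$, and let $X=t^\gamma L^p(\frac{dt}t\,dz)$. The operator $\mathcal A$ is smooth and elliptic, and on the collar $t^m\mathcal A$ is an elliptic polynomial in $t\partial_t,t\partial_y,\partial_x$ with coefficients smooth up to $t=0$. There are bounded measurable functions $\sigma_1(z),\dots,\sigma_J(z)$, with $\inf\operatorname{Re}\sigma_k>\gamma$, such that on the collar each $u\in D(A)$ has the form*
$$u=u_0+s,\qquad t^{-m}u_0\in X,\qquad\prod_k(t\partial_t-\sigma_k(z))\,s=0.$$

In (b), $Z$ may be the union of the closed edges of a polyhedron, or the whole boundary of an arbitrary bounded open set. In (c), the exponents may vary and cross along the edge. Theorem 2 does not assert the resolvent estimate, which depends on the realization.

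Part (a) removes the Hölder hypothesis of [DDHPV] for finite systems on bounded domains.

**Corollary 3.** *Let $\mathcal A$ be as in (a), with $m$ even and $\partial\Omega\in C^m$. Let $B_1,\dots,B_{m/2}$ be boundary operators of orders $m_j<m$ with coefficients in $C^{m-m_j}(\partial\Omega)$. Suppose that the problem is parameter-elliptic in $\Lambda_\theta$, including the Lopatinskii–Shapiro condition. Then $\mathcal A$ on $\{u\in W^{m,p}:B_ju=0\}$ has property $(H_\theta)$.*

Indeed, $(S_\theta)$ holds under these hypotheses by [DHP, Theorem 8.2].

On conic manifolds no condition on the domain is needed. As in [CSS], let $\mathcal A$ be a Fuchs type operator on a conic manifold with boundary $\mathbb D$. Let $T$ be a normal boundary condition such that $(\mathcal A,T)$ is $\mathbb D$-elliptic, that is, the principal and boundary symbols and their rescaled limits at the tip are invertible.

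Fix $\gamma\in\mathbb R$. By [CSS], there is a finite-dimensional space $\mathcal E$, independent of $p$, such that the realizations between $A_{T,\min}$ and $A_{T,\max}$ in $\mathcal H^{0,\gamma}_p(\mathbb D)$ are exactly the closures $A_p$ of $\mathcal A$ on the spaces
$$\mathcal C=\mathcal C^{\infty,\infty}_T+\mathcal E_0,\qquad\mathcal E_0\text{ a subspace of }\mathcal E .$$
Here $\mathcal C^{\infty,\infty}_T$ consists of the smooth sections that are flat at the tip and satisfy $Tu=0$.

**Theorem 4.** *Let $\gamma$ and $\mathcal E_0$ be arbitrary. If $A_p$ has property $(S_\theta)$ for one $p\in(1,\infty)$, then $A_q$ has property $(H_\theta)$ for every $q\in(1,\infty)$.*

Thus a realization in [CSS] has maximal regularity exactly when its $L^2$ version generates an analytic semigroup. In particular, Krainer's $L^2$ conditions [Kr] give $(H_\theta)$ for all $p$ and all weights, including the critical ones.

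Finally, Theorem 2(a) tolerates no loss of Sobolev regularity.

**Theorem 5.** *Let $\Omega=\mathbb T\times(0,\infty)$ and $1<p<\infty$, $p\ne2$. There is a realization $A$ of $-\Delta$ in $L^p(\Omega)$ such that*

- *$D(A)\subset W^{s,p}(\Omega)$ for every $s<2$;*
- *$(S_\theta)$ holds for every $\theta>0$;*
- *$A$ does not have maximal regularity, and $(H_\theta)$ fails for every $\theta$.*

The proof of Theorem 2(a) applies to this $\Omega$, so $s=2$ is impossible. The boundary condition in Theorem 5 is explicit and nonlocal. The earlier generators without maximal regularity in $L^p$ that I know of are abstract constructions from Schauder bases.

The main new step is Lemma 7. Tameness is qualitative and says nothing directly about the adjoint. By averaging the resolvent identity over many scales, we turn it into power decay on both sides of the resolvent. A Schur test then completes the proof, in the spirit of the Hardy-type estimates for boundary terms in [Se, CSS2].

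## 2. Proof of Theorem 1

We use one result on the functional calculus, which concerns $\mathbb R^d$ only.

**Theorem (Duong–Simonett [DS]; for Hölder coefficients, [AHS]).** *Let $\mathcal L=\sum_{|\alpha|=m}a_\alpha D^\alpha$ be a system on $\mathbb R^d$ with bounded uniformly continuous coefficients. Suppose its symbol satisfies $|(\zeta-a(x,\xi))^{-1}|\le C(|\zeta|+|\xi|^m)^{-1}$ for $\zeta\in\Lambda_\theta$ and $\xi\neq0$. Then $\mathcal L$, with domain $W^{m,p}(\mathbb R^d)$, has property $(H_\theta)$.*

Let $A$ be tame with property $(S_\theta)$. Adding a large constant to $A$ preserves the hypotheses, so we may assume
$$\|(\lambda-A)^{-1}\|\le C(1+|\lambda|)^{-1}\qquad(\lambda\in\Lambda_\theta).$$
For $0\ne\lambda\in\Lambda_\theta$ write
$$h=|\lambda|^{-1/m},\qquad P=P(\lambda)=\lambda(\lambda-A)^{-1}.$$
Let $\chi_r$ be multiplication by the indicator of $\{\rho<r\}$, and let $\chi^r=1-\chi_r$.

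Bounded overlap and Hölder's inequality give the following summation rule:
$$\operatorname{supp}v_i\subset U_i,\quad\|v_i\|\le\|g\|_{L^p(U_i)}\quad\Longrightarrow\quad\sum v_i\text{ converges in }X,\quad\Big\|\sum v_i\Big\|\le K\|g\|.\tag{2.1}$$

### 2.1. Local models

We first obtain interior parameter-ellipticity by Agmon's argument [Ag]. In the $i$-th chart, apply $|\lambda|\|u\|\le C\|(\lambda-A)u\|$ to
$$u=e^{isx\cdot\xi}\phi(x)v,\qquad\lambda=\rho_i^{-m}s^m\zeta,$$
where $\phi\in C_c^\infty(B_3)$, $v$ is a vector and $\zeta\in\Lambda_\theta$. Let $s\to\infty$, and then shrink the support of $\phi$ to a point. This gives $|\zeta||v|\le C|(\zeta-a_i(x,\xi))v|$. Together with ellipticity, it yields
$$|(\zeta-a_i(x,\xi))^{-1}|\le C(|\zeta|+|\xi|^m)^{-1}$$
uniformly in $i$.

Let $\mathcal O$ be the open set of homogeneous matrix polynomials of degree $m$ whose values on $|\xi|=1$ have spectrum in $\Sigma_\theta$. We have shown that all $a_i(x,\cdot)$ lie in a compact subset of $\mathcal O$. Cover this subset by finitely many closed balls contained in $\mathcal O$, and assign each $i$ to a ball containing $a_i(0,\cdot)$.

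Extend $a_i$ from $B_2$ to $\mathbb R^d$ as follows. For $2\le|x|\le3$, use $a_i(2(3-|x|)x/|x|,\cdot)$. For $3\le|x|\le4$, interpolate linearly between $a_i(0,\cdot)$ and the centre of the assigned ball. For $|x|\geq4$, use that centre. The extensions assigned to one ball can be translated far apart and joined into a single uniformly continuous symbol.

The quoted theorem applies to these finitely many symbols. Translating back and adding a constant, we get operators $\mathcal L_i$ on $\mathbb R^d$ with the following properties, uniformly in $i$:

- $\mathcal A_i-\mathcal L_i$ has order at most $m-1$ and bounded coefficients on $B_2$;
- $\|\nabla^k(z-\mathcal L_i)^{-1}\|\le C(1+|z|)^{k/m-1}$ for $z\in\Lambda_\theta$ and $0\le k\le m$;
- $\mathcal L_i$ satisfies $(H_\theta)$ with $c=0$.

### 2.2. An interior parametrix

Fix $\psi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$. In the $i$-th chart put $Q_i(z)=\psi(z-\mathcal L_i)^{-1}\varphi_i$. With $z_i=\rho_i^m\lambda$, define
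$$Q(\lambda)=\sum_{\rho_i\ge h}z_iQ_i(z_i),\qquad G(\lambda)=P(\lambda)-Q(\lambda).$$
By (2.1), $Q$ and $G$ are uniformly bounded.

**Lemma 6.**

1. *If $r\le h/K$, then $\chi_rQ=Q\chi_r=0$.*
2. *For all $r>0$, $\|G\chi^r\|+\|\chi^rG\|\le Ch/r$.*
3. *If $r\le h/K$ and $L\ge K$, then*
$$\|\chi_rP\chi^{Lh}\|\le CL^{-1}\|\chi_rP\|,\qquad\|\chi^{Lh}P\chi_r\|\le CL^{-1}\|P\chi_r\|.$$

*Proof.* Part 1 holds because $\rho\ge h/K$ on $U_i$ whenever $\rho_i\ge h$.

For $\rho_i\ge h$ we have $(z_i-\mathcal A_i)Q_i(z_i)=\varphi_i-\Phi_i$, where
$$\Phi_i=(\mathcal A_i\psi-\psi\mathcal L_i)(z_i-\mathcal L_i)^{-1}\varphi_i,\qquad\|\Phi_i\|\le C|z_i|^{-1/m}=Ch/\rho_i.$$
Each $Q_if$ is a compactly supported $W^{m,p}$-section, so it lies in the graph closure of $C_c^\infty$. By (2.1) and closedness, $Q$ maps $X$ into $D(A)$, and
$$(1-\lambda^{-1}A)Q=1-\Phi,\qquad\Phi=\sum_{\rho_i<h}\varphi_i+\sum_{\rho_i\ge h}\Phi_i.$$
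Hence $G=P\Phi$.

If $r\ge Kh$, every $U_i$ meeting $\{\rho\ge r\}$ has $\rho_i\ge r/K\ge h$. So $\|\Phi\chi^r\|\le Ch/r$. For $r<Kh$ this bound is trivial. This proves the bound on $G\chi^r$. It also proves the first inequality of part 3, since there $\chi_rP=\chi_rP\Phi$.

For the other side, let $u=Pf$. Then $z_iQ_i(z_i)f=Q_i(z_i)(z_i-\mathcal A_i)u=\varphi_iu-\Psi_iu$, where
$$\Psi_i=\psi(z_i-\mathcal L_i)^{-1}(\varphi_i\mathcal A_i-\mathcal L_i\varphi_i).$$
Since $z_i^{-1}\mathcal A_iu=u-f$, the interior $L^p$ estimate and interpolation give
$$\|u\|_{W^{m-1,p}(B_1)}\le C|z_i|^{1-1/m}\big(\|u\|_{L^p(B_2)}+\|f\|_{L^p(B_2)}\big).$$
Therefore
$$Gf=\sum_{\rho_i<h}\varphi_iu+\sum_{\rho_i\ge h}\Psi_iu,\qquad\|\Psi_iu\|\le C\frac h{\rho_i}\big(\|u\|_{L^p(U_i)}+\|f\|_{L^p(U_i)}\big).$$
The bound on $\chi^rG$ follows as before.

Finally, let $f=\chi_rf$ with $r\le h/K$. Then $Gf=u$, and $f$ vanishes on every $U_i$ with $\rho_i\ge h$. Thus $\|\chi^{Lh}u\|\le CL^{-1}\|u\|$, which is the last inequality. ∎

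### 2.3. Self-improvement of tameness

**Lemma 7.** *There are $\varepsilon\in(0,1)$ and $h_0>0$ such that*
$$\|\chi_rP(\lambda)\|+\|P(\lambda)\chi_r\|\le C(r/h)^\varepsilon\qquad(\lambda\in\Lambda_\theta,\ h\le h_0,\ r>0).$$

*Proof.* Fix a ray in $\Lambda_\theta$ and write $P_h$ for $P(\lambda)$ on that ray. All constants will be independent of the ray. For $s<h$, the resolvent identity reads
$$P_h=SP_s=P_sS,\qquad S=P_h+(s/h)^m(1-P_h).\tag{2.2}$$
Taking suprema also over the rays, set
$$\mathsf a(\delta)=\sup_{h\le\delta}\|\chi_{\delta h}P_h\|,\qquad\mathsf b(\delta)=\sup_{h\le\delta}\|P_h\chi_{\delta h}\|.$$
Both functions are nondecreasing. Tameness gives $\mathsf a(\delta)\to0$ as $\delta\to0$.

*Step 1: $\mathsf b(\delta)\to0$.* Fix $\delta\le1/K$, an integer $n\geq1$, and $h\le\delta$. Let $f$ have norm $1$ and vanish outside $\{\rho<\delta^{2n+1}h\}$. For $1\le j\le n$ put
$$s_j=\delta^{2j}h,\qquad g_j=\mathbf 1_{\{\delta s_j\le\rho<s_j/\delta\}}P_{s_j}f.$$
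The $g_j$ are uniformly bounded and have disjoint supports.

The part of $P_{s_j}f$ on $\{\rho<\delta s_j\}$ has norm at most $\mathsf a(\delta)$. The part on $\{\rho\ge s_j/\delta\}$ has norm at most $C\delta$, by Lemma 6(3). Hence (2.2) gives
$$\|P_hf-P_hg_j\|\le C(\mathsf a(\delta)+\delta)\qquad\text{for every }j.$$
Now average over $j$. Disjointness gives $\|n^{-1}\sum g_j\|\le Cn^{1/p-1}$, and so
$$\mathsf b(\delta^{2n+1})\le C\big(\mathsf a(\delta)+\delta+n^{1/p-1}\big).$$
Since $p>1$, the right side can be made arbitrarily small.

*Step 2: power decay.* Let $h\le\delta\le1/K$, $s=\delta^2h$ and $r\le s/K$. Insert $1=\chi_{\delta h}+\chi^{\delta h}$ between the factors in (2.2). Since $\delta h=s/\delta$, Lemma 6(3) gives
$$\|P_h\chi_r\|\le\|S\chi_{\delta h}\|\,\|P_s\chi_r\|+\|S\|\,\|\chi^{s/\delta}P_s\chi_r\|\le(\mathsf b(\delta)+C\delta)\|P_s\chi_r\|.$$
In the same way, $\|\chi_rP_h\|\le(\mathsf a(\delta)+C\delta)\|\chi_rP_s\|$.

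Fix $\delta$ so that both factors are at most $1/2$. By iteration, both norms are at most $C2^{-k}$ whenever $r\le\delta^{2k}h/K$. This proves the lemma with $h_0=\delta$ and $\delta^{2\varepsilon}=1/2$. ∎

### 2.4. The functional calculus

Let $|F|\le1$. We must bound $\int_{\partial\Sigma_\theta}F(\lambda)(Q(\lambda)+G(\lambda))\,d\lambda/\lambda$.

By dominated convergence, the contribution of $Q$ is
$$\sum_i\psi\Big[\int_{z\in\partial\Sigma_\theta,\ |z|\ge1}F(\rho_i^{-m}z)(z-\mathcal L_i)^{-1}dz\Big]\varphi_i.$$
The brackets are uniformly bounded: the full integrals are controlled by $(H_\theta)$ for $\mathcal L_i$, and the parts with $|z|\le1$ by the resolvent bound. By (2.1) the sum is bounded.

The contribution of $G$ from $h\ge h_0$ is bounded, because $\|P(\lambda)\|\le C|\lambda|$ and $Q(\lambda)=0$ for $|\lambda|<1$.

For $h\le h_0$, put $\pi_j=\chi_{2^{-j}}-\chi_{2^{-j-1}}$ for $j\ge-1$, and $\omega(x)=\min(x,1/x)^\varepsilon$. Then
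$$\|\pi_jG\|+\|G\pi_j\|\le C\omega(2^jh).$$
For $2^{-j}>h/K$ this follows from Lemma 6(2). For $2^{-j}\le h/K$ it follows from Lemma 6(1) and Lemma 7. Consequently, on either boundary ray,
$$\int_0^{h_0}\|\pi_jG\pi_l\|\frac{dh}h\le C\int_0^\infty\big(\omega(2^jh)\,\omega(2^lh)\big)^{1/2}\frac{dh}h\le C2^{-\varepsilon|j-l|/4}.$$
We have $\|f\|^p=\sum_j\|\pi_jf\|^p$ and $|d\lambda/\lambda|=m\,dh/h$. Young's inequality on $\ell^p$ therefore bounds the remaining integral. This proves $(H_\theta)$.

The last assertion of Theorem 1 follows from [DV], the openness of $(S_\theta)$ in $\theta$, and the classical fact that maximal regularity implies $(S_{\pi/2})$. ∎

## 3. Proof of Theorem 2

Let $B$ be a ball of radius $\ell$ centred on the boundary. Suppose that the boundary is a Lipschitz graph in a sufficiently large fixed dilate $B^*$. With all norms taken inside the domain, we have
$$\|u\|_{L^p(B\cap\{\operatorname{dist}(\cdot,\partial)<\eta\ell\})}\le C\eta^{1/p}\big(\|u\|_{L^p(B^*)}+\ell^m\|\nabla^mu\|_{L^p(B^*)}\big).\tag{3.1}$$
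To see this, rescale to $\ell=1$, apply $W^{1,p}(0,1)\subset L^\infty$ on segments transversal to the graph, and interpolate the first derivative.

**(a)** Take $\rho=\min(1,\operatorname{dist}(\cdot,\partial\Omega))$. A Whitney covering gives conditions 1–3. The closed graph theorem gives $\|u\|_{W^{m,p}}\le C(\|u\|+\|Au\|)$ on $D(A)$. Sum the $p$-th powers of (3.1) over a boundedly overlapping cover, with $\ell=h$ and $\eta=\delta$. This gives tameness with constant $C\delta^{1/p}$.

**(b)** Take the same $\rho$ and $d\nu=w\,dx$. Conditions 1–3 hold because $\rho\le r$. By the closed graph theorem, the graph norm controls $\|r^{-m}u\|$ and $\|\nabla^mu\|$.

On $\{r<\delta^{1/2}h\}$, the norm of $u$ is at most $\delta^{m/2}h^m\|r^{-m}u\|$. Cover the rest of $\{\rho<\delta h\}$ by boundedly overlapping boundary balls of radius $\ell=c'\delta^{1/2}h$. For small $c'$, the boundary is a Lipschitz graph in each $B^*$, and $w$ is comparable to a constant there. Then (3.1) bounds this part by $C\delta^{1/(2p)}(\|u\|+h^m\|\nabla^mu\|)$. Hence $A$ is tame.

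**(c)** Extend $t$ to a smooth function $M\to(0,1]$ and take $\rho=t$. Near a point with $t=t_0$, the coordinates $(\log t,\,y/t_0,\,x)$ give conditions 1–3. After conjugation by $t^\gamma$ we may assume $\gamma=0$.

Let $\mathcal S$ be the space of $L^p$ solutions on the collar of $\prod_k(t\partial_t-\sigma_k(z))s=0$. It is closed in $L^p$. We claim that, for some $\varepsilon>0$,
$$\|\chi_{\delta h}s\|\le C\delta^\varepsilon\|\chi_hs\|\qquad(s\in\mathcal S,\ 0<\delta,h\le1).\tag{3.2}$$

For fixed $z$, the function $v(\tau)=s(he^{-\tau},z)$ solves $\prod_k(\partial_\tau+\sigma_k(z))v=0$. The exponents range over a compact subset of the open right half-plane. By compactness, the Cauchy data of $v$ at $0$ are bounded by $C\|v\|_{L^p(0,1)}$, and the solution operator decays uniformly exponentially. So $|v(\tau)|\le Ce^{-\varepsilon\tau}\|v\|_{L^p(0,1)}$. Integrating over $\tau>\log(1/\delta)$ and then over $z$ proves (3.2).

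Apply the closed graph theorem to the restriction map from $D(A)$ into the Banach space $t^mX+\mathcal S$. It gives a decomposition with $\|t^{-m}u_0\|\le C(\|u\|+\|Au\|)$. By (3.2),
$$\|\chi_{\delta h}u\|\le(\delta h)^m\|t^{-m}u_0\|+C\delta^\varepsilon\big(\|u\|+h^m\|t^{-m}u_0\|\big).$$
Hence $A$ is tame. ∎

## 4. Proof of Theorem 4

### 4.1. Preliminaries

Near the tip, $\mathbb D$ is $[0,1)\times Y$, where $Y$ is a compact manifold with boundary. The first coordinate extends to a function $t\le1$ that is positive away from the tip. Let $d=\dim\mathbb D$. Let $\nu$ be the volume of a metric $g_{\rm cyl}$ equal to $(dt/t)^2+g_Y$ near the tip. Distances and $\nabla$ refer to the conic metric $t^2g_{\rm cyl}$.

The space $\mathcal H^{k,\gamma}_p$ is $t^{\gamma-d/2}W^{k,p}(g_{\rm cyl})$. Write $X_p=\mathcal H^{0,\gamma}_p$. Conjugation by a power of $t$ preserves all hypotheses. In estimates we may therefore take $\gamma=d/2$, so that $X_p=L^p(\nu)$.

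We use the following results of [CSS].

- **(C1)** $D(A_{T,\max})=D(A_{T,\min})+\mathcal E$, where $\mathcal E\subset\mathcal H^{m,\gamma}_q$ and $\mathcal A\mathcal E\subset X_q$ for all $q$. The minimal domain contains every $u\in\mathcal H^{m,\gamma+m}_p$ with $Tu=0$. (Proposition 4.2, Corollary 5.9, Theorem 5.12.)
- **(C2)** For all small $\varepsilon>0$, $D(A_{T,\max})\subset\mathcal H_p^{m,\gamma+\varepsilon}$. Moreover $(\mathcal A,T)$ is Fredholm from this space to the sum of $\mathcal H_p^{0,\gamma+\varepsilon-m}$ and the corresponding trace spaces. (Corollary 4.7, Remark 2.19, Theorem 2.22.)
- **(C3)** Taking adjoints exchanges the minimal and maximal realizations with the maximal and minimal realizations, in $\mathcal H_{p'}^{0,-\gamma}$, of a normal $\mathbb D$-elliptic problem $(\mathcal A^t,\widetilde T)$. (Theorems 4.5 and 4.8, Propositions 3.13 and 6.1.)
- **(C4)** $T$ is a triangular matrix of tangential Fuchs type operators applied to the Cauchy data. This matrix has a right inverse of the same kind. (Proposition 3.7.)

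A *cell* is a ball $B=B(y,\ell)$ with $\ell\le c_0t(y)$, where $c_0$ is a small fixed constant. It satisfies $\nu(B)\approx(\ell/t(y))^d$. After dilation by $1/\ell$, the cells, the operators $\ell^m\mathcal A$ and the rescaled boundary operators are uniformly smooth. They are uniformly elliptic, because $\mathbb D$-ellipticity includes $t=0$. For $u\in D(A_{T,\max})$, the local estimates of [ADN] give
$$\sum_{k\le m}\ell^k\|\nabla^ku\|_{L^p(B)}\le C\big(\|u\|_{L^p(2B)}+\ell^m\|\mathcal Au\|_{L^p(2B)}\big).\tag{4.1}$$

Let $M$ be the interior of $\mathbb D$. Let $\rho$ be the minimum of $t$ and the distance to the regular boundary. Balls of radius a small multiple of $\rho$ give conditions 1–3.

### 4.2. Every realization is tame

Let $u\in D(A_{T,\max})$ and write $[u]_h=\|u\|+h^m\|\mathcal Au\|$. Fix $\varepsilon<1$ as in (C2). The Fredholm property gives
$$\|t^{-\varepsilon}v\|\le C\big(\|t^{m-\varepsilon}\mathcal Av\|+\|Tv\|_*+\|v\|\big)\qquad(v\in\mathcal H_p^{m,\gamma+\varepsilon}).$$
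Here $\|\cdot\|_*$ is the trace norm, and $\|v\|$ controls the finite-dimensional kernel.

Apply this to $v=\zeta(t/h)u$, where $\zeta$ is smooth, equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. The term $t^{m-\varepsilon}\zeta(t/h)\mathcal Au$ has norm at most $Ch^{m-\varepsilon}\|\mathcal Au\|$.

The commutators of $\mathcal A$ and $T$ with $\zeta(t/h)$ are supported in $\{h\le t\le2h\}$, and all derivatives $(t\partial_t)^k\zeta(t/h)$ are bounded uniformly in $h$. By the trace theorem and (4.1), these commutators contribute at most
$$Ch^{-\varepsilon}\sum_{k\le m}h^k\|\nabla^ku\|_{L^p(\{h/2<t<4h\})}\le Ch^{-\varepsilon}[u]_h.$$
Hence, for small $h$,
$$\|u\|_{L^p(\{t<r\})}\le C(r/h)^\varepsilon[u]_h\qquad(r\le h).$$

Use this with $r=\delta^{1/2}h$. Cover the rest of $\{\rho<\delta h\}$ by boundary cells of radius a small multiple of $\delta^{1/2}h$, and apply (3.1) and (4.1). We obtain
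$$\|\chi_{\delta h}u\|\le C\big(\delta^{\varepsilon/2}+\delta^{1/(2p)}\big)[u]_h.$$
So every $A_p$ is tame. By Theorem 1, it remains to show that $(S_\theta)$ is independent of $p$.

### 4.3. Changing the exponent

Assume that $A_p$ has property $(S_\theta)$, and shift it as in Section 2. By iteration it suffices to treat $q$ with
$$|\beta|\le\frac1{2d},\qquad\beta=\frac1p-\frac1q.$$
For large $\lambda\in\Lambda_\theta$, we show that $(\lambda-\mathcal A)\mathcal C$ is dense in $X_q$ and that
$$\|u\|_q\le C\|f\|_q\qquad\text{for }u\in\mathcal C,\quad f=u-\lambda^{-1}\mathcal Au.\tag{4.2}$$
Together these give $(S_\theta)$ for $A_q$.

*Density.* Suppose $v\in X_q^*$ annihilates $(\lambda-\mathcal A)\mathcal C$. By (C3), $v$ lies in the maximal domain of the adjoint problem. By (C2), $v\in\mathcal H^{m,-\gamma+\varepsilon}_{q'}$. This space embeds in $\mathcal H^{0,-\gamma}_{p'}=X_p^*$: use Sobolev's or Hölder's inequality on each dyadic shell in $t$, and sum using the factor $t^\varepsilon$. Since $(\lambda-\mathcal A)\mathcal C$ is dense in $X_p$, we get $v=0$.

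*Estimate (4.2) for $q>p$.* We adapt Stewart's localization [St], using Lemma 7 at the tip. Fix a large $L$, let $h$ be small depending on $L$, and put $R=Lh$. Constants denoted by $C$ do not depend on $L$.

Let $O_0=\{t<R/c_0\}$ and $kO_0=\{t<kR/c_0\}$. Cover the complement of $O_0$ by cells $O_1,O_2,\dots$ of radius $R$ so that the sets $5O_a$, $a\ge0$, have bounded overlap. Put
$$\nu_0=1,\qquad\nu_a=\nu(O_a)\ \ (a\ge1),\qquad V_a=5O_a\setminus2O_a.$$
Then $\nu(V_a)\le C\nu_a$. Choose $\zeta_a$ equal to $1$ on $3O_a$ and supported in $4O_a$, with $|\nabla^k\zeta_a|\le C_kR^{-k}$.

There is $w_a\in W^{m,p}$, supported in $V_a$, with $Tw_a=T(\zeta_au)$ and
$$\|w_a\|_p+h^m\|\mathcal Aw_a\|_p+h^m\|[\mathcal A,\zeta_a]u\|_p\le CL^{-1}\big(\|u\|_{L^p(V_a)}+\|f\|_{L^p(V_a)}\big).\tag{4.3}$$
To construct it, cover $\operatorname{supp}d\zeta_a$ by cells of radius $h$ and rescale each to unit size. The commutators $[\mathcal A,\zeta_a]$ and $[T,\zeta_a]$ then have coefficients of size $O(L^{-1})$, together with their derivatives. Split $T(\zeta_au)=[T,\zeta_a]u$ by a subordinate partition of unity. Convert each piece into Cauchy data using (C4), and extend these data within the cell by the inverse trace theorem. Let $w_a$ be the sum of the extensions. Then (4.3) follows from (4.1).

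By (C1), $\zeta_au-w_a\in D(A_p)$. Indeed, for $a\ge1$ it vanishes near the tip, and for $a=0$ it equals $u$ there. Apply $1-\lambda^{-1}\mathcal A$ and then $P$. By (4.3) and Hölder's inequality,
$$\|u\|_{L^p(3O_a)}\le\|P\zeta_af\|_p+CL^{-1}\nu_a^\beta\big(\|u\|_{L^q(5O_a)}+\|f\|_{L^q(5O_a)}\big).\tag{4.4}$$

Next,
$$\|P\zeta_af\|_p\le C_L\nu_a^\beta\|f\|_{L^q(5O_a)}.\tag{4.5}$$
For $a\ge1$ this is Hölder's inequality. For $a=0$, split $\zeta_0f$ over the shells $\{2^{-j-1}\le t<2^{-j}\}$, which have bounded measure. Since $\rho\le t$, Lemma 7 bounds the contribution of the $j$-th shell by $C\min(1,(2^jh)^{-\varepsilon})\|f\|_{L^q(5O_0)}$. These factors sum to at most $C_L$ over the shells meeting $5O_0$.

On a cell $B$ of radius at most $h$, (4.1) and the Sobolev and Hölder inequalities give
$$\|u\|_{L^q(B)}\le C\nu(B)^{-\beta}\|u\|_{L^p(2B)}+C\|f\|_{L^q(2B)}.$$
Cover $O_a$ by cells of radius $\min(h,c_0t)$ whose doubles have bounded overlap. Each has measure at least $cL^{-d}\nu_a$. Since $\ell^p\subset\ell^q$, summation gives
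$$\|u\|_{L^q(O_a)}\le CL^{d\beta}\nu_a^{-\beta}\|u\|_{L^p(3O_a)}+C\|f\|_{L^q(3O_a)}.$$
Combine this with (4.4), (4.5) and $d\beta\le1/2$:
$$\|u\|_{L^q(O_a)}\le C_L\|f\|_{L^q(5O_a)}+CL^{-1/2}\|u\|_{L^q(5O_a)}.$$
Sum the $q$-th powers and take $L$ large. The last term can be absorbed, because $\|u\|_q<\infty$ for $u\in\mathcal C$. This proves (4.2).

*Estimate (4.2) for $q<p$.* By (C1) and (C3), $A_p^*$ is the closure of $\mathcal A^t$ on a space $\mathcal C'$ of the same type as $\mathcal C$. Apply the case just proved to $p'<q'$. It shows that $(\bar\lambda-\mathcal A^t)\mathcal C'$ is dense in $X_q^*$ and that, for $u\in\mathcal C$ and $v\in\mathcal C'$,
$$|\langle u,(\bar\lambda-\mathcal A^t)v\rangle|=|\langle(\lambda-\mathcal A)u,v\rangle|\le C\|f\|_{X_q}\|(\bar\lambda-\mathcal A^t)v\|_{X_q^*}.$$
Now (4.2) follows by duality. ∎

## 5. Proof of Theorem 5

We couple two families of harmonic functions, one behaving like an $\ell^2$-basis and the other like an $\ell^p$-basis. The use of this mismatch goes back to the abstract examples of [KL, Fa].

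### 5.1. The operator

For $k\ge1$ and $1\le j\le k$, put
$$N_k=2^{2k^2},\qquad a_{kj}=N_k+j,\qquad b_{kj}=2^{j+1}N_k,\qquad\tau_{kj}=4^{-j}N_k^2.$$
The frequencies $a_{kj},b_{kj}$ are all distinct, and the $\tau_{kj}$ are distinct powers of $4$. Dropping indices, let $(s,r)=(a,b)$ if $p<2$, and $(s,r)=(b,a)$ if $p>2$.

If $u,\Delta u\in L^p(\Omega)$, the Fourier coefficients $u_n(y)$ of $u(x,y)$ belong to $W^{2,p}(0,\infty)$. Put $\Gamma_nu=2n(u_n'(0)+nu_n(0))$. Let $A=-\Delta$ on those $u$ which satisfy, for each $(k,j)$,
$$\Gamma_su=\tau u_s(0),\qquad\Gamma_ru=\tau\big(u_r(0)-(r/s)^{1/p}u_s(0)\big),$$
and $u_n'(0)=0$ for all remaining $n\in\mathbb Z$. These conditions are continuous in the graph norm, so $A$ is a realization.

### 5.2. The resolvent

Fix $\alpha<\pi$, and let $|\arg\lambda|\le\alpha$ and $|\lambda|\ge1$. Put
$$\mu_n=\sqrt{n^2+\lambda},\qquad e_n=e^{inx-\mu_ny},\qquad\ell_n(f)=\int_0^\infty f_n(y)e^{-\mu_ny}dy.$$
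For $n\in\{s,r\}$, put also $d_n=\tau+2n(\mu_n-n)$ and $\kappa_n=n/|\mu_n|$.

We have $\operatorname{Re}\mu_n\approx|\mu_n|\approx n+|\lambda|^{1/2}$. The number $2n(\mu_n-n)=2n\lambda/(\mu_n+n)$ has argument between $0$ and $\arg\lambda$. Hence
$$|d_n|\approx\tau+\kappa_n|\lambda|,\qquad\|e_n\|_p\approx|\mu_n|^{-1/p},\qquad\|\ell_n\|\approx|\mu_n|^{-1/p'}.$$

If $(\lambda-\Delta)u=f$, integration by parts gives $u_n'(0)+\mu_nu_n(0)=\ell_n(f)$. The boundary conditions on a pair become
$$d_su_s(0)=2s\,\ell_s(f),\qquad d_ru_r(0)=2r\,\ell_r(f)+\tau(r/s)^{1/p}u_s(0).$$
The Neumann condition gives $u_n(0)=\ell_n(f)/\mu_n$. Thus $u$ is unique. With $\Delta_N$ the Neumann Laplacian, it is given by
$$\lambda(\lambda+A)^{-1}=\lambda(\lambda-\Delta_N)^{-1}+\sum_{k,j}(D_s+D_r+J),\tag{5.1}$$
where
$$D_nf=\frac{\lambda(2n^2-\tau)}{d_n\mu_n}\,\ell_n(f)\,e_n,\qquad Jf=\frac{2s\lambda\tau(r/s)^{1/p}}{d_sd_r}\,\ell_s(f)\,e_r.$$
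Since $\tau\le n^2$,
$$\|D_n\|\approx\frac{|\lambda|\kappa_n^2}{\tau+\kappa_n|\lambda|}\lesssim\min\Big(\frac{|\lambda|}\tau,\ 1,\ \frac n{|\lambda|^{1/2}}\Big).\tag{5.2}$$
If $|\lambda|\ge\tau$, then $\kappa_n\gtrsim(\tau/|\lambda|)^{1/2}$. Therefore
$$\|J\|\approx\frac{|\lambda|\tau\,\kappa_s^{1/p'}\kappa_r^{1/p}}{(\tau+\kappa_s|\lambda|)(\tau+\kappa_r|\lambda|)}\lesssim\min\Big(\frac{|\lambda|}\tau,\ \Big(\frac\tau{|\lambda|}\Big)^{1/2}\Big).\tag{5.3}$$
For each $\lambda$, the series (5.1) therefore converges absolutely and defines the resolvent.

For $\lambda=1$ and $0\le\sigma<2$, each term with index $k$ has norm $O((2^kN_k)^\sigma4^kN_k^{-2})$ from $L^p$ to $W^{\sigma,p}$. These bounds are summable, so $D(A)\subset W^{\sigma,p}$.

### 5.3. The resolvent estimate

The Neumann term in (5.1) is uniformly bounded, by reflection. So is $\sum J$, by (5.3) and the lacunarity of the $\tau_{kj}$.

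Let $S_k=\sum_j(D_{a_{kj}}+D_{b_{kj}})$. By (5.2),
$$\|S_k\|\lesssim\min\big(4^k|\lambda|N_k^{-2},\ 2^kN_k|\lambda|^{-1/2}\big).$$
The intervals $I_k=[2^{-k}N_k,2^kN_k]$ are disjoint, and their endpoints grow at least geometrically. So the sum of $\|S_k\|$ over all $k$ with $|\lambda|^{1/2}\notin I_k$ is uniformly bounded. At most one $k$ remains, and it suffices to bound a single $S_k$ uniformly.

*The frequencies $b_{kj}$.* The integral kernel of $D_n$ is $O(ne^{-cn(y+y')})$. Summing over distinct powers of two gives $O(1/(y+y'))$. This kernel is bounded on $L^p$ by Hilbert's inequality.

*The frequencies $a_{kj}$.* Write $N=N_k$. The operator $D_n$ is the $n$-th Fourier projection tensored with the operator $W(n,\tau)$ on $L^p(0,\infty)$ with kernel
$$\frac{\lambda(2n^2-\tau)}{d_n\mu_n}e^{-\mu_n(y+y')}.$$
Regard $n\in[N,2N]$ and $\tau\in(0,N^2]$ as real variables. We have $\partial_n\mu_n=n/\mu_n$ and $\partial_nd_n=2(\mu_n-n)(1-n/\mu_n)=O(|d_n|/n)$. Differentiating the kernel gives
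$$\|W\|\lesssim1,\qquad\|\partial_nW\|\lesssim\frac1N,\qquad\|\partial_\tau W\|\lesssim\frac1{N^2}+\frac{\kappa_N|\lambda|}{(\tau+\kappa_N|\lambda|)^2}.$$
Both $a_{kj}$ and $\tau_{kj}$ are monotone in $j$. Hence $j\mapsto W(a_{kj},\tau_{kj})$ has uniformly bounded variation. The $a_{kj}$ are consecutive integers, and Fourier projections onto intervals are uniformly bounded on $L^p$ by M. Riesz's theorem. Summation by parts now bounds $\sum_jD_{a_{kj}}$.

This proves $(S_\theta)$ with $\theta=\pi-\alpha$, and hence for every $\theta>0$.

### 5.4. Failure of maximal regularity

Maximal regularity [We], and also $(H_\theta)$ for any $\theta$ [KW], would imply that $\{\lambda(\lambda+A)^{-1}:\lambda\ge\lambda_0\}$ is $R$-bounded for some $\lambda_0$. In $L^p$ this means that, for all finite families $\lambda_j\ge\lambda_0$ and $f_j$,
$$\Big\|\Big(\sum_j|\lambda_j(\lambda_j+A)^{-1}f_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p.\tag{5.4}$$

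Fix a large $k$. Take $\lambda_j=\tau_{kj}$ and $f_j=s^{1/p}e^{isx-sy}$ with $s=s_{kj}$. At $\lambda=\tau$ we have $n\le\mu_n\le2n$ and $\tau\le d_n\le2\tau$ for $n\in\{s,r\}$. Moreover,
$$\ell_s(f_j)=\frac{s^{1/p}}{s+\mu_s},\qquad\lambda(\lambda-\Delta_N)^{-1}f_j=f_j-s^{1/p}\frac s{\mu_s}e_s.$$
So (5.1) gives
$$\lambda_j(\lambda_j+A)^{-1}f_j=g_j+v_j,\qquad|v_j|\le3|f_j|,\qquad g_j=c_jr^{1/p}e_r,\quad\tfrac16\le c_j\le1.$$
Thus (5.4) would imply
$$\Big\|\Big(\sum|g_j|^2\Big)^{1/2}\Big\|_p\le C\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p.\tag{5.5}$$

For any numbers $\xi_j\in[n_j,2n_j]$,
$$\Big\|\Big(\sum_{j\le k}n_j^{2/p}e^{-2\xi_jy}\Big)^{1/2}\Big\|_p\approx\begin{cases}k^{1/2}&\text{if }n_j=a_{kj},\\ k^{1/p}&\text{if }n_j=b_{kj}.\end{cases}$$
In the first case all $n_j$ are comparable. In the second case, the lower bound comes from the disjoint intervals $1/(2n_j)<y<1/n_j$. For the upper bound, the square function is $O(y^{-1/p})$ on $[1/n_k,1/n_1]$, and has bounded norm outside this interval.

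Hence (5.5) gives $k^{1/p}\lesssim k^{1/2}$ if $p<2$, and $k^{1/2}\lesssim k^{1/p}$ if $p>2$. Both are false as $k\to\infty$. ∎
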